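\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On factor matchings for stationary point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare invariant matchings of two stationary aperiodic point processes in $\RR^d$, $d\ge2$, with factor matchings, which use no randomness beyond the points themselves. For independent processes, every invariant matching can be replaced by a factor matching with the same tail of the matching distance up to constants, and the optimal moments of all orders coincide. For arbitrarily dependent processes, we show that extra randomness never lowers the optimal mean of a regular cost $\Phi$ if and only if $\int^\infty\Phi(t)^{-1/d}\,dt=\infty$. In particular, the optimal $p$th moments always agree for $p\le d$ and may differ for each $p>d$. We apply the results to perturbed lattices and to cluster processes of infinite variance.
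\end{abstract}

\section{Introduction}

Matching the points of two stationary point processes in a translation invariant way is a basic problem of stochastic geometry. It is closely tied to shift couplings of Palm measures and to optimal transport, see \citet{HP} and \citet{HS}. Good matchings are usually obtained by solving the problem in a large box and passing to a weak limit, as in \citet{HPPS} or \citet{EHJM}. The limit may carry randomness which is not contained in the points. A matching without such randomness is called a factor. \citet{HPPS} suspected that, for two independent Poisson processes in dimension $d\ge2$, factor matchings satisfy the same bounds as randomized ones. \citet{Tim23} confirmed this for $d\ge3$, combining the Poisson allocation of \citet{MT} with a rounding theorem of \citet{BKS}. Related results are given by \citet{Tim09} for coin flips and by \citet{SY} for non-amenable graphs. For general processes the existence of factor matchings is understood, see \citet{KM}, but to our knowledge it has remained open whether they can do as well as randomized ones.

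The aim of this article is to answer that question for general stationary processes. If $X$ denotes the distance from a typical point to its partner and $c$ is a cost function, we compare
\[
W(c)=\inf_{\text{invariant transports}}\EE c(X)
\qquad\text{and}\qquad
W_f(c)=\inf_{\text{factor matchings}}\EE c(X)\,.
\]
Transports may be both randomized and fractional, so the optimum over randomized matchings lies between these two numbers. The theorem of \citet{BKS} does not decide the matter. It requires a fractional matching with one-ended support, while a transport of small cost may live on bi-infinite paths, and such paths need not have a measurable perfect matching by an example of \citet{Lac}. One has to add edges, and the problem is to determine their price.

We show that the suspicion of \citet{HPPS} is correct for every aperiodic pair of independent processes, and that it is false for dependent ones. In the dependent case the dividing line is
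\begin{equation}\label{e:test}
\int_1^\infty \Phi(t)^{-1/d}\,dt=\infty\,.
\end{equation}
Thus $W_f=W$ for all pairs when the cost grows at most like $t^d(\log t)^d$. For the cost $t^d(\log t)^{d+\vep}$ there is a pair with a bounded randomized matching and $W_f=\infty$.

Section~\ref{sec:model} introduces the model and two special cases. In Section~\ref{sec:half} we reduce transports to half-integral ones and show that $W_f$ is either equal to $W$ or infinite. Section~\ref{sec:holes} treats processes without large holes, which includes the independent case. The integral test \eqref{e:test} is proved in Section~\ref{sec:test}, by cutting infinite paths into finite cycles in one direction and by a counterexample in the other. Finally, in Section~\ref{sec:app} we return to the special models.

\section{The general matching model}\label{sec:model}

Throughout, $d\ge2$, and $R$ and $B$ are jointly stationary simple point processes on $\RR^d$, both of intensity one. Their points are called red and blue \emph{vertices}; a point of both processes counts as two vertices. We always assume that the pair is \emph{aperiodic}, i.e.\ that a.s.\ no nonzero translation preserves both $R$ and $B$. Ergodicity is not needed. An object built on the vertices is a \emph{factor} if it is a measurable function of $(R,B)$, defined on an invariant event of probability one, which commutes with translations.

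An \emph{invariant transport} is a random array $T(r,b)\ge0$, $r\in R$, $b\in B$, jointly stationary with $(R,B)$, whose row and column sums all equal one. It is a \emph{matching} if its values lie in $\{0,1\}$ and \emph{half-integral} if they lie in $\{0,\frac12,1\}$. For a nonnegative array $F$, jointly stationary with $(R,B)$, put
\[
\av{F}=\EE\sum_{r\in R\cap[0,1)^d}\ \sum_{b\in B}F(r,b)\,.
\]
By the mass transport principle \citep{HPPS}, one gets the same value by restricting $b$ instead of $r$ to the unit cube. On factor arrays, $\av{\cdot}$ is the integral with respect to a $\sigma$-finite measure $m$.

A \emph{cost} is a Borel function $c:[0,\infty)\to[0,\infty)$, which we also view as the array $c(|r-b|)$. The distance $X_T$ is the random variable with $\EE c(X_T)=\av{cT}$ for all costs. The measure $F\mapsto\av{FT}$ on factor arrays is dominated by $m$, and its density is a factor transport with the same distance law as $T$. Hence it suffices to consider factor transports in the definition of $W(c)$.

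Fix a Borel injection of the space of rooted coloured configurations into $[0,1]$. The \emph{label} of a vertex is the image of the configuration seen from that vertex, together with its colour. By aperiodicity, distinct vertices have distinct labels, and we use them to make all finite choices equivariantly. For $a>0$ and a rational interval $I$, let $V_{a,I}$ be the set of vertices with label in $I$ which have no other such vertex within distance $a$. For fixed $a$, these countably many factor sets cover all vertices. We shall use two standard consequences of aperiodicity and stationarity.

\begin{lemma}\label{l:select}
Consider a factor family of finite nonempty sets of vertices which is nonempty with positive probability. For each $n$, it has $n$ disjoint factor subfamilies, each nonempty with positive probability, whose members are all pairwise disjoint.
\end{lemma}

\begin{proof}
For a large $a$, keep only the sets of diameter at most $a$. Anchor each at its vertex of least label and keep one set per anchor. For a suitable $I$, the sets anchored in $V_{2a,I}$ form a family of positive intensity, and they are disjoint. The intensity measure of the labels of their anchors has no atoms, since a stationary point process cannot consist of exactly one point. We split the family according to these labels.
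\end{proof}

\begin{lemma}\label{l:forest}
Let $G$ be a factor graph on the vertices, with no vertex of degree one. If $G$ is a.s.\ acyclic, then a.s.\ all its degrees are zero or two.
\end{lemma}

\begin{proof}
Let $\lambda$ be the intensity of non-isolated vertices, and $\lambda_a$ the intensity of vertices counted with their number of edges of length at most $a$. A finite forest has no more edges than non-isolated vertices. In a cube of side $n>2a$ this gives $(n-2a)^d\lambda_a\le2n^d\lambda$. Letting $n\to\infty$ and then $a\to\infty$, we see that the mean degree of a non-isolated vertex is at most two.
\end{proof}

\subsection{Some special models}\label{ss:models}

\subsubsection{Perturbed lattices}

Let $(p_z)_{z\in\ZZ^d}$ be a stationary field of random vectors and let $U$ be independent and uniform on $[0,1)^d$. Put $R=\ZZ^d+U$ and $B=\{z+U+p_z:z\in\ZZ^d\}$, and assume that the perturbed points are distinct and that the pair is aperiodic. The perturbations define an invariant matching with distance $|p_0|$. In general it cannot be recovered from the points.

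\subsubsection{Neyman--Scott processes}

Each point of a Poisson process of intensity $\nu$ is replaced by an independent cluster of $K$ points, where $\nu\EE K=1$. The points of a cluster are displaced from their parent by i.i.d.\ vectors which have a density and are independent of $K$. Two independent copies $R,B$ of this process form a mixing, hence aperiodic, pair.

\section{Half-integral transports}\label{sec:half}

The \emph{fractional graph} of a factor transport $y$ consists of the pairs with $0<y(r,b)<1$. It has no vertex of degree one. If it is acyclic, then by Lemma~\ref{l:forest} its nontrivial components are bi-infinite paths, which we call \emph{lines}. Along a line, $y$ alternates between two values $\theta\le\frac12$ and $1-\theta$.

In that case we define transports $y_s$, $s\in[0,1]$, by changing $y$ only on the lines with $\theta<\frac12$. On such a line, $y_s$ is the matching formed by the edges of weight $\theta$ if $s<\theta$, and by the edges of weight $1-\theta$ otherwise. Each $y_s$ is a half-integral factor transport, and
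\begin{equation}\label{e:round}
y=\int_0^1y_s\,ds\,,\qquad y_1\le2y\,.
\end{equation}
The use of extreme points in the next proof comes from \citet{BKS}. We impose constraints which preserve the tail, and which also provide compactness when the degrees are infinite.

\begin{prop}\label{p:half}
Let $T$ be an invariant transport and $c$ a cost.
\begin{itemize}
\item[(i)] There is a half-integral factor transport $h$ with $\PP(X_h>t)\le2\,\PP(X_T>t-1)$ for all $t\ge0$.
\item[(ii)] There is a half-integral factor transport $h$ with $\EE c(X_h)\le\EE c(X_T)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $T$ is a factor. Let $\mathcal K\subset L^1(m)$ be the set of factor transports $y$ for which $\lfloor X_y\rfloor$ has the same law as $\lfloor X_T\rfloor$. It is convex and closed, and its elements are bounded by one. Consider the pairs $(r,b)$ with $|r-b|<k$ such that at most $n$ blue points lie within distance $k$ of $r$. This set has finite $m$-measure. Outside it, the mass of any $y\in\mathcal K$ is at most $\PP(X_T\ge k)$ plus the intensity of red points with more than $n$ blue points within distance $k$. By the Dunford--Pettis theorem, $\mathcal K$ is weakly compact.

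The map $y\mapsto\av{cy}$ is affine and weakly lower semicontinuous. Its minimizers form a closed face of $\mathcal K$, so by the Krein--Milman theorem one of them, say $y$, is an extreme point of $\mathcal K$.

Suppose that the fractional graph of $y$ has a cycle with positive probability. Then, for some integer $k$, the same holds for cycles all of whose edges have length less than $k$ and weight in $[1/k,1-1/k]$. Lemma~\ref{l:select} gives $k+1$ families of such cycles, all mutually disjoint. Let $z_i$ equal $\pm1$ alternately along the cycles of the $i$th family and zero elsewhere. These arrays are linearly independent in $L^1(m)$ and have zero row and column sums. Some nontrivial linear combination $z$ has integral zero over each of the $k$ sets $\{j\le|r-b|<j+1\}$, $0\le j<k$. Then $y\pm\vep z\in\mathcal K$ for small $\vep$, a contradiction.

Hence \eqref{e:round} applies. For (i) take $h=y_1$, and note that $\PP(X_y>t)\le\PP(X_T\ge\lfloor t\rfloor)$. For (ii) take $h=y_s$ with $s$ such that $\av{cy_s}\le\av{cy}$.
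\end{proof}

An odd denominator rules out the value $\theta=\frac12$, as was observed for regular graphs by \citet{BKS}. This leads to the following dichotomy.

\begin{prop}\label{p:gap}
For every cost $c$, either $W_f(c)=W(c)$ or $W_f(c)=\infty$.
\end{prop}

\begin{proof}
Let $M$ be a factor matching of finite cost and let $\vep>0$. By Proposition~\ref{p:half}(ii) there is a half-integral $h$ with $\av{ch}<W(c)+\vep$. For a large odd number $q$, the transport $x=((q-1)h+M)/q$ satisfies the same inequality and has values in $q^{-1}\ZZ$.

The factor transports with values in $q^{-1}\ZZ$ form a closed subset of $L^1(m)$. On this set, $F(y)=\av{cy}-\vep\av{y^2}$ is lower semicontinuous and bounded below. By the variational principle of \citet{Eke}, the set contains a $y$ with $F(y)\le F(x)$ such that, for all its elements $y'$,
\begin{equation}\label{e:eke}
F(y')\ge F(y)-\frac{\vep}{2q}\av{|y'-y|}\,.
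\end{equation}
If the fractional graph of $y$ had cycles, Lemma~\ref{l:select} would give a nonzero $z$ equal to $\pm1/q$ alternately along disjoint cycles. Then $y\pm z$ belong to our set and
\[
\tfrac12\big(F(y+z)+F(y-z)\big)=F(y)-\frac{\vep}{q}\av{|z|}\,,
\]
which contradicts \eqref{e:eke}. So \eqref{e:round} applies. Since $q$ is odd, every $y_s$ is a matching, and for some $s$ we have $\av{cy_s}\le\av{cy}\le\av{cx}+\vep<W(c)+2\vep$.
\end{proof}

\section{Processes without large holes}\label{sec:holes}

Denote by $\xi$ the distance from the origin to $R$. In this section we use Theorem~1.1 of \citet{BKS}: \emph{a hyperfinite one-ended bipartite graphing which has an everywhere positive measurable perfect fractional matching has a measurable perfect matching almost everywhere.} No bound on the degrees is required.

By aperiodicity and the mass transport principle, a factor graph on our vertices is a graphing on the space of rooted configurations with the normalized Palm measure. It is hyperfinite, because its components lie in the orbits of an action of $\RR^d$ \citep[Theorem~1.16]{JKL}. \citet{Tim23} applied the theorem in this way to the overlap of two Poisson allocations. We apply it to a local average of a half-integral transport.

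\begin{thm}\label{t:holes}
For every invariant transport $T$ there is a factor matching $M$ such that
\begin{equation}\label{e:holes}
\PP(X_M>10t)\le4\,\PP(X_T>t)+C_d\,\PP(\xi>t)\,,\qquad t\ge1\,,
\end{equation}
where $C_d$ depends only on $d$. If $R$ and $B$ are independent, then
\begin{equation}\label{e:indep}
\PP(X_M>10t)\le(4+C_d)\,\PP(X_T>t)\,,\qquad t\ge1\,.
\end{equation}
\end{thm}

\begin{proof}
Since a transport exists and the pair is aperiodic, $R$ is a.s.\ nonempty. Going greedily through the sets $V_{1,I}$, choose a maximal factor set $S\subset R$ with mutual distances at least one. Define a graph $\Gamma$ on $R$ as follows. Join two points of $S$ if their closed Voronoi cells with respect to $S$ meet, and join each point of $R\setminus S$ to a nearest point of $S$, which is at distance less than one. The Voronoi cells of a nonempty stationary process are bounded, and each compact set meets finitely many of them. So $\Gamma$ is locally finite and connected. It is one-ended because the complement of a ball in $\RR^d$ is connected.

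Let $\varrho(r)$ be the length of the longest $\Gamma$-edge at $r$, and suppose $\varrho(r)>8t$ with $t\ge1$. Then $r\in S$, and $r$ lies on the boundary of an open ball of radius $4t$ containing no point of $S$. The concentric ball of radius $3t$ contains no red point. If the origin is within distance $\frac12$ of $r$, the centre of that ball is within distance $5t$ of the origin. In that case some point of a fixed $t$-net of the ball of radius $5t$ is at distance more than $t$ from $R$. The size of the net depends only on $d$, and the open balls of radius $\frac12$ around the points of $S$ are disjoint. Therefore the red points with $\varrho>8t$ have intensity at most $\frac12C_d\,\PP(\xi>t)$ for a suitable $C_d$.

For neighbours $r,r'$ in $\Gamma$ put $A(r,r')=1/(2\max(\deg r,\deg r'))$. Put $A=0$ for other pairs of distinct points, and choose $A(r,r)\ge\frac12$ so that the row sums equal one. As $A$ is symmetric, with $h$ from Proposition~\ref{p:half}(i) the array
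\[
y(r',b)=\sum_rA(r',r)\,h(r,b)
\]
is a factor transport. Let $G$ be the graph $\{y>0\}$, which is locally finite. Two $\Gamma$-neighbours $r,r'$ are joined in $G$ through any $b$ with $h(r,b)>0$. Deleting finitely many vertices of $G$ destroys only finitely many of these two-step paths. Hence $G$ is connected and one-ended, and the theorem quoted above gives a factor matching $M$ contained in $G$.

The partner of a blue point $b$ is equal or $\Gamma$-adjacent to some $r$ with $h(r,b)\ge\frac12$. If the partner is farther than $10t$ from $b$, then $|r-b|>2t$ or $\varrho(r)>8t$. Each red point has at most two neighbours in $\{h>0\}$, so
\[
\PP(X_M>10t)\le2\,\PP(X_h>2t)+C_d\,\PP(\xi>t)\,.
\]
Since $2t-1\ge t$, this gives \eqref{e:holes}.

If $R$ and $B$ are independent, the distance from a typical blue point to $R$ is distributed as $\xi$. All the mass that this point receives comes from at least that far. Thus $\PP(\xi>t)\le\PP(X_T>t)$, and \eqref{e:indep} follows.
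\end{proof}

\begin{corollary}\label{c:mom}
Let $c(t)=t^p$ with $p>0$. If $R$ and $B$ are independent, or if $\EE\xi^p<\infty$, then $W_f(c)=W(c)$.
\end{corollary}

\begin{proof}
If $W(c)<\infty$, then $W_f(c)<\infty$ by Theorem~\ref{t:holes}, and Proposition~\ref{p:gap} applies.
\end{proof}

For two Poisson processes in dimension $d\ge3$, \eqref{e:indep} and Theorem~1 of \citet{HPPS} give back the result of \citet{Tim23}.

\section{The integral test}\label{sec:test}

We now make no assumption on the holes or on the dependence between the colours. In this section $\Phi:[0,\infty)\to[1,\infty)$ is nondecreasing.

\subsection{Case of a divergent integral}

\begin{thm}\label{t:div}
Assume that $t^{-d}\Phi(t)$ is nondecreasing on $[1,\infty)$ and that \eqref{e:test} holds.
\begin{itemize}
\item[(i)] If $c\le C\Phi$ for some constant $C$, then $W_f(c)=W(c)$.
\item[(ii)] For every invariant transport $T$ and every $\vep>0$ there is a factor matching $M$ with
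\[
\PP(X_M>t)\le4\,\PP(X_T>t-1)+\frac{\vep}{\Phi(t)}\,,\qquad t\ge0\,.
\]
\end{itemize}
\end{thm}

The proof rests on the fact that a path of positive density must come close to itself, at places which are far apart along the path. The next lemma quantifies this. It can be viewed as a discrete, large scale counterpart of a Sard type theorem of \citet{AC}, in which the same integral appears near the origin. We prove it directly.

\begin{lemma}\label{l:geom}
Let $\Psi:[1,\infty)\to[1,\infty)$ be such that $t^{-d}\Psi(t)$ is nondecreasing. Let $V$ be a subset of $\Lambda=\{0,\dots,2^N-1\}^d$ with $|V|\ge\rho|\Lambda|>0$. If there is an injection $f:V\to\ZZ$ with $|f(v)-f(w)|\le\Psi(|v-w|_\infty)$ for all $v\ne w$, then
\[
\sum_{k=0}^N2^k\,\Psi(2^{k+2})^{-1/d}\le\frac{32d}{\rho}\,.
\]
\end{lemma}

\begin{proof}
Partition $\Lambda$ into \emph{cells}, namely the single sites of $V$ and the maximal dyadic cubes disjoint from $V$. Let $p_j$ be the fraction of $\Lambda$ covered by cells of side $2^j$, so that $\sum_jp_j=1$. Extend $f$ to $\Lambda$ by giving it, on each cell disjoint from $V$, its value at some point of $V$ in the dyadic parent of that cell.

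Put $\psi_j=\Psi(2^{j+2})$. Suppose that a lattice edge joins two cells, the larger of which has side $2^j$. The two corresponding points of $V$ are at $\ell^\infty$-distance less than $2^{j+2}$, so $f$ changes by at most $\psi_j$ along this edge. There are at most $2d\,2^{-j}p_j|\Lambda|$ such edges.

Fix $k\le N$, put $n=\lceil\psi_k\rceil\le2\psi_k$, and let $\tau$ be uniform on $\{0,\dots,n-1\}$. Partition $\Lambda$ into the sets
\[
S_i=\{v\in\Lambda:\lfloor(f(v)+\tau)/n\rfloor=i\}\,,\qquad i\in\ZZ\,.
\]
By injectivity, $|S_i\cap V|\le n$. The isoperimetric inequality for the edge boundary in $\ZZ^d$ gives
\[
\sum_i|\partial S_i|\ge\sum_i|S_i\cap V|^{1-1/d}\ge\rho|\Lambda|(2\psi_k)^{-1/d}\,.
\]
On the other hand, an edge along which $f$ changes by at most $\psi_j$ joins different sets with probability at most $\min(1,\psi_j/\psi_k)$. Taking the boundary of $\Lambda$ into account, we obtain
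\[
\rho(2\psi_k)^{-1/d}\le2d\,2^{-N}+4d\sum_jp_j2^{-j}\min(1,\psi_j/\psi_k)\,.
\]
For $j\le k$ we have $\psi_j/\psi_k\le2^{d(j-k)}\le4^{j-k}$. After multiplication by $2^k$, the right hand side is therefore at most $2d\,2^{k-N}+4d\sum_jp_j2^{-|k-j|}$. The sum of these bounds over $k\le N$ is at most $16d$.
\end{proof}

We identify a half-integral factor transport $h$ with the bipartite multigraph $H=2h$, in which every vertex has degree two, and call $H$ a \emph{cover}. Its components are lines and even cycles, where a double edge counts as a cycle. Let $d_H$ be the graph distance, which is infinite between different components, and let $u(H)\le2$ be the intensity of vertices on lines.

Fix $\vep>0$. We write $H\preceq H'$ if every finite component of $H$ is a component of $H'$ and
\begin{equation}\label{e:order}
\av{\Phi\,(H'-H)^+}\le\vep\,\big(u(H)-u(H')\big)\,.
\end{equation}
This relation is reflexive and transitive.

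\begin{lemma}\label{l:switch}
Under the assumptions of Theorem~\ref{t:div}, for every cover $H$ with $u(H)>0$ there is a cover $H'\succeq H$ with $u(H')<u(H)$.
\end{lemma}

\begin{proof}
Call a vertex \emph{good} if it lies on a line and both its edges have length at most $L$. Choose $L$ so that the good vertices have positive intensity, and fix an integer $J\ge\max(4,8/\vep)$.

We first show that, with positive probability, there are good vertices $v,w$ with
\begin{equation}\label{e:rung}
d_H(v,w)>J\,\Phi(|v-w|+2L)\,.
\end{equation}
Otherwise all good vertices a.s.\ lie on one line. Let $\rho>0$ be the probability that $[0,1)^d$ contains a good vertex. For each $N$, with positive probability the set $V$ of those $z\in\{0,\dots,2^N-1\}^d$ for which $z+[0,1)^d$ contains a good vertex has density at least $\rho$. Pick one good vertex in each of these cubes and let $f(z)$ be its position along the line. Lemma~\ref{l:geom} applies with $\Psi(t)=J\Phi((2\sqrt d+2L)t)$. For large $N$, its conclusion contradicts \eqref{e:test}.

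For some integer $j\ge0$, the pairs which satisfy \eqref{e:rung} and $2^j\le\Phi(|v-w|+2L)<2^{j+1}$ still occur with positive probability. Put $\ell=J2^j$. Apply Lemma~\ref{l:select} to the unions of the $d_H$-balls of radius $\ell$ around $v$ and $w$. We get a factor family of such pairs, of positive intensity, in which any two distinct endpoints, of the same pair or not, are at $d_H$-distance more than $\ell$. Call these pairs \emph{rungs}.

The graph formed by the lines and the rungs has no vertex of degree one, and it has vertices of degree three. By Lemma~\ref{l:forest} it contains a cycle with positive probability. Such a cycle consists of $k\ge1$ segments of lines $P_1,\dots,P_k$, where the last vertex of $P_i$ is joined by a rung to the first vertex of $P_{i+1}$, with indices modulo $k$. Each segment has more than $\ell$ edges, and different segments are at $d_H$-distance more than $\ell$.

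Remove the first vertex of $P_i$ if it is blue, and the last one if it is red. What remains runs from a red vertex $r_i$ to a blue vertex $b_i$. Let $b_i^-$ be the vertex before $r_i$ on the line, and $r_i^+$ the vertex after $b_i$. For all $i$ simultaneously, we
\[
\text{delete }\ (r_i,b_i^-),\ (r_i^+,b_i)\qquad\text{and add }\ (r_{i+1},b_i),\ (r_i^+,b_{i+1}^-)\,.
\]
All degrees remain two, and the shortened segments now form a finite component with at least $k\ell/2$ vertices. Each end of a new edge is equal or adjacent in $H$ to the corresponding end of a rung, which is a good vertex. So a new edge is longer than its rung by at most $2L$, and its $\Phi$-cost is less than $2^{j+1}$. The total cost of the new edges is at most $2k\,2^{j+1}$. This is at most $8/J\le\vep$ times the number of vertices in the new finite component.

By Lemma~\ref{l:select} we can perform this operation on a factor family of such cycles, of positive intensity, for which the sets of vertices involved are disjoint. The resulting cover $H'$ retains the finite components of $H$, has $u(H')<u(H)$, and satisfies \eqref{e:order} by the mass transport principle.
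\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:div}]
Let $h$ be a half-integral factor transport and $H_0=2h$. We exhaust the lines by the ordering argument of \citet{BB}. Given $H_n$, choose $H_{n+1}\succeq H_n$ with
\[
u(H_{n+1})\le\inf\{u(H):H\succeq H_n\}+2^{-n}\,.
\]
All covers have total mass two and $\Phi\ge1$, so \eqref{e:order} gives $\av{|H_{n+1}-H_n|}\le2\vep(u(H_n)-u(H_{n+1}))$. These bounds are summable. Hence $H_n$ converges in $L^1(m)$ and almost everywhere to a cover $H_\infty$. The finite components of each $H_n$ survive in $H_\infty$, so $u(H_\infty)\le u(H_n)$, and Fatou's lemma shows that $H_\infty\succeq H_n$ for all $n$.

If $H\succeq H_\infty$, then $u(H)\ge u(H_{n+1})-2^{-n}\ge u(H_\infty)-2^{-n}$ for all $n$. By Lemma~\ref{l:switch}, we must have $u(H_\infty)=0$. Thus all components of $H_\infty$ are finite even cycles, and
\[
\av{\Phi\,(H_\infty-2h)^+}\le2\vep\,.
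\]
Each cycle is the union of two perfect matchings, and choosing one of them on every cycle gives a factor matching $M$.

For (i), choose on each cycle the matching with the smaller $c$-cost. Then $\av{cM}\le\frac12\av{cH_\infty}\le\av{ch}+C\vep$, and Proposition~\ref{p:half}(ii) finishes the proof. For (ii), take $h$ from Proposition~\ref{p:half}(i). Since $M\le2h+(H_\infty-2h)^+$, we get $\PP(X_M>t)\le2\,\PP(X_h>t)+2\vep/\Phi(t)$, and $\vep$ is arbitrary.
\end{proof}

\subsection{Case of a convergent integral}

The counterexample is a stationary lattice version of the curves of positive area of \citet{Osg}. We arrange that it cannot be oriented in a measurable way, which is the obstruction found by \citet{Lac}.

\begin{thm}\label{t:conv}
Assume that $\int_1^\infty\Phi(t)^{-1/d}dt<\infty$. There is an ergodic aperiodic pair $(R,B)$ which has an invariant matching with constant distance, while every factor matching $M$ satisfies $\EE\,\Phi(aX_M)=\infty$ for all $a>0$.
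\end{thm}

\begin{proof}
The conclusion is unaffected by scaling, so any common positive intensity will do. Let $g_n^0$ be the least integer $g\ge1$ with $\Phi(g)\ge3^n$. Then
\[
\sum_{n\ge0}3^{-n/d}g_n^0=\sum_{n\ge0}3^{-n/d}\big(1+\#\{g\ge1:\Phi(g)<3^n\}\big)\le C+C\sum_{g\ge1}\Phi(g)^{-1/d}<\infty\,.
\]
Choose integers $g_n\ge2$ with $g_n/g_n^0\to\infty$ and $\sum_n3^{-n/d}g_n<\infty$. Put
\[
\Theta(t)=t+\max\{3^n:g_n\le t\}\,,\qquad\max\emptyset=0\,.
\]
The assumption implies $t\,\Phi(t)^{-1/d}\to0$. So for each $a>0$ there is a $C_a$ with
\begin{equation}\label{e:Theta}
\Theta(t)\le C_a\Phi(at)\,,\qquad t\ge0\,.
\end{equation}

\emph{The finite paths.} We construct boxes $D_n=\prod_{i=1}^d\{0,\dots,l_{n,i}\}$ and nearest neighbour paths $\gamma_n\subset D_n$ from $0$ to the opposite corner. Let $\sigma$ denote the reflection of a box in its first coordinate. All sides $l_{0,i}$ equal a large even number, and $\gamma_0$ is a shortest lattice path.

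Given $\gamma_n$, let $i=1+(n\bmod d)$ and $l=l_{n,i}$. Place $\gamma_n$, $\sigma\gamma_n$ and $\gamma_n$, in this order, in the boxes
\[
D_n\,,\qquad D_n+(l+2g_n)e_i\,,\qquad D_n+2(l+2g_n)e_i\,.
\]
Each copy has one endpoint on each of the two faces orthogonal to $e_i$. Across each of the two gaps, join the facing endpoints by a \emph{bridge}. It takes $g_n$ steps in direction $e_i$, follows a shortest lattice path in the middle hyperplane of the gap, and takes another $g_n$ steps in direction $e_i$. This defines $\gamma_{n+1}$, with $l_{n+1,i}=3l+4g_n$ and the other sides unchanged.

All sides are even and $l_{n,i}\ge3^{\lfloor n/d\rfloor}l_{0,1}$. We take $l_{0,1}$ so large that $l_{n,i}\ge g_n$ for all $n$ and $i$. Since $3\le|D_{n+1}|/|D_n|\le3+4g_n/l$, the sequence $3^{-n}|D_n|$ increases to a finite limit.

\emph{Distances along the path.} Write $d_\gamma$ for the distance along the path. We claim that, with $C$ independent of $n$,
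\begin{equation}\label{e:dist}
d_\gamma(v,w)\le C\,\Theta(|v-w|_1)\,,\qquad v,w\in\gamma_n\,,
\end{equation}
and that vertices adjacent in $\ZZ^d$ are consecutive on $\gamma_n$.

First let $v$ be an endpoint, say $v=0$; the other endpoint is treated in the same way. Let $k$ be minimal with $w\in\gamma_k$. If $k=0$, then $d_\gamma(0,w)=|w|_1$. Otherwise $w\notin D_{k-1}$, so $|w|_1>g_{k-1}$ and $d_\gamma(0,w)\le|D_k|\le C3^{k-1}\le C\Theta(|w|_1)$.

In general, pass to the smallest copy containing both vertices. The claims are clear for $\gamma_0$. We may therefore assume that $v,w\in\gamma_{k+1}$ do not lie in the same one of its three copies of $\gamma_k$. If $|v-w|_1\ge g_k$, the vertices are not adjacent and $d_\gamma(v,w)\le|D_{k+1}|\le C\Theta(|v-w|_1)$. If $|v-w|_1<g_k$, there are only two possibilities.
\begin{itemize}
\item Both vertices lie on one bridge. A bridge is a shortest lattice path, so $d_\gamma(v,w)=|v-w|_1$.
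\item One of them, say $v$, lies on a straight end part of a bridge, and $w$ lies in the copy to which this part is attached, at an endpoint $o\ne v$. Then $|v-w|_1=|v-o|_1+|o-w|_1$ and $d_\gamma(v,w)=|v-o|_1+d_\gamma(o,w)$.
\end{itemize}
Both claims follow, in the last case from the bound for endpoints.

\emph{The stationary path.} For $n\le N$, the box $D_N$ contains $3^{N-n}$ disjoint boxes of level $n$. Each carries a translate of $\gamma_n$ or of $\sigma\gamma_n$, which we call its type. For $z\in\ZZ^d$, let $\eta_n(z)$ record the type of the level $n$ box containing $z$ and the position of $z$ in it. Put $\eta_n(z)=*$ if there is no such box. Shift this field so that the origin is a uniform site of $D_N$, and take a subsequential weak limit as $N\to\infty$.

The limit is stationary under $\ZZ^d$, and its boxes are nested as in the construction, since these are closed conditions. For fixed $z$, the sites $0$ and $z$ share a level $n$ box with probability
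\[
\frac{3^{-n}|D_n\cap(D_n-z)|}{\lim_N3^{-N}|D_N|}\,,
\]
which tends to one as $n\to\infty$. Hence a.s.\ the boxes containing the origin increase to $\ZZ^d$. We replace the limit law by an ergodic component with the same almost sure properties.

The finite paths now form a single bi-infinite path $\gamma$, of positive density, which satisfies \eqref{e:dist} and is an induced subgraph of $\ZZ^d$. Colour a vertex of $\gamma$ red or blue according to the parity of the coordinate sum of its position in a box containing it. This does not depend on the box, because all offsets are even, and the colours alternate along $\gamma$. After an independent uniform shift in $[0,1)^d$ we obtain an ergodic pair $(R,B)$.

A nonzero translation preserving the vertices would act as a shift along $\gamma$. The path would then stay within bounded distance of a straight line, which is impossible at positive density. So the pair is aperiodic. The path has exactly two perfect matchings, and choosing one by a fair coin gives an invariant matching with distance one.

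\emph{Factor matchings.} Suppose that $M$ is a factor matching with $\EE\,\Phi(aX_M)<\infty$ for some $a>0$. By \eqref{e:Theta} and \eqref{e:dist}, the distance along $\gamma$ from a typical vertex to its partner has finite mean. Send a unit flow along $\gamma$ from each red vertex to its partner. By the mass transport principle, each edge $e$ is used finitely many times. Let $j(e)\in\ZZ$ be the net flow through $e$ from its red end to its blue end. The two edges at any vertex satisfy $j(e)+j(e')=1$. Therefore the edges with $j\ge1$ form one of the two perfect matchings of $\gamma$, and it is an equivariant function of the field $\eta$.

Let $\zeta(z)$ be the step from $z$ to its partner in this matching, with $\zeta(z)=0$ off the path. The $\sigma$-fields generated by $\eta_n(0)$ increase with $n$ and generate the whole field, up to null sets. By martingale convergence there are functions $F_n$ with
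\begin{equation}\label{e:local}
\PP\big(\zeta(0)\ne F_n(\eta_n(0))\big)\to0\,.
\end{equation}

Let $n$ be a multiple of $d$, so that $\gamma_{n+1}$ is built along $e_1$ and $\gamma_{n+2}$ along $e_2$. When $\gamma_{n+1}$ is run from $0$, its middle copy $\sigma\gamma_n$ is entered at the image of the last vertex of $\gamma_n$, and so is run backwards. When $\gamma_{n+2}$ is run from $0$, its middle copy $\sigma\gamma_{n+1}$ is run forwards. Consequently $\gamma_{n+2}$ contains a translate of $\gamma_n$ run forwards, namely the first one, and a translate of $\sigma\sigma\gamma_n=\gamma_n$ run backwards. By reflection, every box of level $n+2$ contains two level $n$ boxes of the same type which $\gamma$ traverses in opposite directions.

Corresponding vertices in these two boxes have the same colour and the same value of $\eta_n$. In a perfect matching of $\gamma$, either all red vertices are matched to their successors or all are matched to their predecessors. So corresponding vertices, other than endpoints, have different values of $\zeta$. Each box of level $n+2$ thus contains at least $|\gamma_n|-2\ge3^n$ sites $z$ with $\zeta(z)\ne F_n(\eta_n(z))$. The probability in \eqref{e:local} is then at least
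\[
\frac{3^n}{|D_{n+2}|}\,\PP\big(\eta_{n+2}(0)\ne*\big)\,,
\]
which has a positive limit. This contradiction completes the proof.
\end{proof}

\begin{remark}
If $t^{-d}\Phi(t)$ is nondecreasing on $[1,\infty)$, Theorems~\ref{t:div} and~\ref{t:conv} show that $W_f(\Phi)=W(\Phi)$ for all aperiodic pairs if and only if \eqref{e:test} holds. For the cost $t^p$, equality holds for all pairs exactly when $p\le d$. This includes the quadratic cost in the plane. We do not claim that the infimum $W_f$ is attained.
\end{remark}

\section{Factor matchings for special models}\label{sec:app}

By the previous sections, it is enough to construct an invariant transport, with as much extra randomness as is convenient. We illustrate this on the models of Subsection~\ref{ss:models}.

\subsection{Perturbed lattices}

Here $\xi\le\sqrt d$, so Theorem~\ref{t:holes} and Corollary~\ref{c:mom} apply, whatever the dependence among the perturbations.

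\begin{corollary}
There is a factor matching $M$ between the lattice and the perturbed lattice with $\PP(X_M>10t)\le4\,\PP(|p_0|>t)$ for all $t\ge\sqrt d$. For all $q,\vep>0$ there is also one with $\EE X_M^q\le\EE|p_0|^q+\vep$.
\end{corollary}

\subsection{Neyman--Scott processes}

\begin{corollary}
Assume that $t^\alpha\PP(K>t)$ is bounded away from zero and infinity on $[1,\infty)$, where $\alpha\in(1,2)$, and put $\beta=d(1-1/\alpha)$. Then there is a factor matching with $\PP(X_M>t)\le Ct^{-\beta}$. If $\beta<1$, which is always the case in the plane, no invariant transport satisfies $\PP(X_T>t)=o(t^{-\beta})$.
\end{corollary}

\begin{proof}
Let $Q$ be a cube of side $n\ge1$, let $s=n^{d/\alpha}$, and let $Z$ be the number of red points minus the number of blue points in $Q$. The contribution to $Z$ of the clusters with $K\le s$ is centred, with variance at most $2\nu n^d\,\EE[K^2;K\le s]\le Cs^2$. The other clusters contribute at most $2\nu n^d\,\EE[K;K>s]\le Cs$ in absolute mean. Hence $\EE|Z|\le Cs$.

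We use the scheme in the proof of Theorem~1(ii) of \citet{HPPS}. In randomly shifted nested dyadic cubes, match at each level as many of the remaining points as possible. The points left unmatched in cubes of side $n$ have intensity $\EE|Z|/n^d\le Cn^{-\beta}$. This gives an invariant matching with the stated tail, and \eqref{e:indep} turns it into a factor matching.

For the lower bound, let $Z'$ be the contribution to $Z$ of the clusters with $K>s$ whose parent lies in the concentric cube of side $n/2$. The numbers of such red and blue clusters are independent Poisson variables, with means bounded away from zero and infinity. Given one red cluster and no blue one, $Z'$ has mean at least $s/2$ for large $n$. Since $Z-Z'$ is centred and independent of $Z'$, we get $\EE|Z|\ge\EE|Z'|\ge s/C$. Under any transport, at least $|Z|$ units of mass cross the boundary of $Q$. Therefore
\[
s/C\le C n^{d-1}\int_0^n\PP(X_T>t)\,dt\,.
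\]
The integral is thus at least a constant times $n^{1-\beta}$, which proves the claim when $\beta<1$.
\end{proof}

\end{document}
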